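# A short proof that elliptic K3 surfaces contain infinitely many rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that an elliptic K3 surface over an algebraically closed field contains infinitely many rational curves. A single degree count treats isotrivial and non-isotrivial fibrations together. It works in every characteristic, so it also covers the isotrivial surfaces in characteristics 2 and 3 that are excluded from Tayou's theorem.

## 1. Introduction

Let $k$ be an algebraically closed field. A *rational curve* is an integral curve of geometric genus $0$. A K3 surface $X$ over $k$ is *elliptic* if it has a morphism $\pi\colon X\to\mathbb P^1$ whose generic fibre is a smooth curve of genus one. No section is assumed.

**Theorem.** *Every elliptic K3 surface over $k$ contains infinitely many rational curves.*

### Previous results

In characteristic zero the theorem is due to Bogomolov–Tschinkel [BT] and Hassett [Ha]. Tayou [T] proved it when $X$ has a non-isotrivial elliptic fibration, and when $\operatorname{char}k\ne2,3$. He left the remaining case open [T, §3.3].

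Chen, Gounelas and Liedtke [CGL] found infinitely many rational curves on every projective K3 surface in characteristic $\neq2,3$, and in almost all cases in characteristics 2 and 3. They use the elliptic case as an input. Baltes [Ba] strengthened the elliptic case over $\mathbb C$, building on Hassett's analysis. Zou [Z] recently proved that supersingular K3 surfaces of Artin invariant at most 9 are unirational. The simplest proof I know of Tayou's full statement is his own.

### What is new

As in [BT], we take a rational curve on a twist of $X$ and map it to $X$. As in the non-isotrivial part of [T], we compare its degree with the size of a Galois orbit. Tayou uses the linear Galois action on the $\ell$-torsion of the Jacobian, whose orbits are too small when the fibration is isotrivial.

The new point is to use the *affine* action defined by the twist, and to choose the twist so that this action is transitive. If $X$ had only finitely many rational curves, every rational multisection of the twist would then have degree at least $\ell^2$. But the twist has one of degree $O(\ell)$.

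The proof in [T] simplifies as follows.

| Part | Used in [T] | Used here |
|---|---|---|
| Isotrivial fibrations | Genus estimates from ramification tables, Hassett's classification of the exceptions, and rational curves on Kummer surfaces | The last two paragraphs of the proof of Lemma 1 |
| Non-isotrivial fibrations | Surjectivity of mod $\ell$ monodromy | $X_0(\ell)$ is not rational |
| Picard rank $\ge20$ | $\operatorname{Aut}(X)$ is infinite, and the theorem of [BT] on such surfaces | A direct change of fibration, needed only in rank 22 |
| Twists | The Brauer group of the Jacobian surface, its divisibility, and Lichtenbaum's theorem | A dimension count and Tsen's theorem |

To my knowledge, the theorem without any restriction in characteristics 2 and 3 is also new.

### Standard facts

The only result about rational curves that we quote is (A). Facts (A)–(C) hold in every characteristic.

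**(A)** (Bogomolov–Mumford; see [LL, Theorem 2.1].) Every nonzero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves with positive coefficients.

**(B)** For a prime $\ell\equiv-1\pmod{12}$ different from $\operatorname{char}k$, the modular curve $X_0(\ell)$ over $k$ is smooth and connected, of genus $(\ell+1)/12>0$. This is the classical genus formula together with good reduction [DR].

**(C)** An elliptic fibration on a K3 surface $X$ has no multiple fibres. Its singular fibres are on Kodaira's list, and their Euler numbers sum to at most $24$ [CD, Chapter 5]. Every primitive isotropic class in $\operatorname{NS}(X)$ is carried by an isometry to the fibre class of an elliptic or quasi-elliptic fibration [RS].

**(D)** Write $\lambda(N)$ for the minimal number of generators of the discriminant group $N^*/N$ of a lattice $N$. An even lattice $N$ of signature $(1,n)$ with $\operatorname{rank}N\ge9+\lambda(N)$ has the negative definite lattice $E_8$ as an orthogonal summand [N, Corollary 1.13.5].

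## 2. Choosing a twist

Fix an elliptic fibration $\pi\colon X\to\mathbb P^1$ on a K3 surface. Let $K=k(\mathbb P^1)$, let $A/K$ be the generic fibre, and let $E=\operatorname{Pic}^0(A)$, which acts on $A$ by translations. Put $G=\operatorname{Gal}(K^{s}/K)=\operatorname{Aut}(\overline K/K)$.

For $v\in\mathbb P^1(k)$, let $K_v$ be the fraction field of the henselian local ring at $v$, and let $r_v+1$ be the number of components of the fibre over $v$. Then
$$r(\pi):=\sum_v r_v\le\operatorname{rank}\operatorname{NS}(X)-2\le20 .$$

Let $\ell\ne\operatorname{char}k$ be a prime and put $V=E[\ell]\cong\mathbb F_\ell^2$. We call a continuous cocycle $\xi\colon G\to V$

- *unramified* if it becomes a coboundary over every $K_v$;
- *transitive* if the affine action $x\mapsto\sigma x+\xi_\sigma$ of $G$ on $V$ is transitive.

Lemma 2 and the first step of Lemma 1 are standard parts of Ogg–Shafarevich theory. We include their short proofs.

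**Lemma 1.** *If $r(\pi)<20$, then for every sufficiently large prime $\ell\equiv-1\pmod{12}$ there is an unramified transitive cocycle $\xi\colon G\to V$.*

*Proof.* We first find a nonzero unramified class. The unramified classes form the group $H^1(\mathbb P^1,i_*V)$, where $i$ is the inclusion of the generic point. The sheaf $i_*V$ is the $\ell$-torsion of the Néron model of $E$. The sheaf $R^1\pi_*\mu_\ell$ is the $\ell$-torsion of $\operatorname{Pic}^0_{X/\mathbb P^1}$, which is the identity component of that model because no fibre is multiple [BLR, 9.5, Theorem 4]. So the two sheaves agree for large $\ell$.

A section of $R^2\pi_*\mu_\ell$ assigns a degree mod $\ell$ to each fibre component, with the same total degree on every fibre. Hence $h^0(R^2\pi_*\mu_\ell)\le1+r(\pi)$. The Leray spectral sequence gives
$$22=h^2(X,\mu_\ell)\le 1+h^1(\mathbb P^1,i_*V)+\bigl(1+r(\pi)\bigr).$$
Thus there is an unramified cocycle $\xi$ that is not a coboundary.

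Let $\Gamma$ be the image of $G$ in $\operatorname{GL}(V)$. By the Weil pairing, $\Gamma\subset\operatorname{SL}(V)$.

*Suppose that $V$ is irreducible.* We show that this $\xi$ is transitive. Let $\Delta$ be the image of $G$ in the affine group of $V$. The translations in $\Delta$ form a $\Gamma$-stable subspace, and we are done if it is $V$. Otherwise it is $0$ and $\Delta\cong\Gamma$. Then $\Delta$ has a fixed point:

- If $\ell\nmid|\Gamma|$, take the barycentre of an orbit.
- If $\ell$ divides $|\Gamma|$, then $\Gamma$ contains a transvection and, by irreducibility, a conjugate of it with a different fixed line. These generate $\operatorname{SL}(V)$, so $-1\in\Gamma$. The corresponding element of $\Delta$ is central and has a unique fixed point, which is therefore fixed by $\Delta$.

A fixed point makes $\xi$ a coboundary, a contradiction.

*Suppose that $\Gamma$ preserves a line.* Then $j(E)\in k$, since otherwise the line defines a nonconstant map $\mathbb P^1\to X_0(\ell)$, contrary to (B). So $E$ is a twist of an elliptic curve $E_0/k$, and $G$ acts on $V$ through $\operatorname{Aut}(E_0)$, whose order divides $24$. In particular $\Gamma$ contains no transvection, so it acts faithfully on the line. Its order therefore divides $\gcd(24,\ell-1)=2$, and $\Gamma\subset\{\pm1\}$.

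Let $D\to\mathbb P^1$ be the corresponding Galois cover of smooth projective curves, with group $\Gamma$. As $\ell$ is odd, restriction identifies the unramified classes with $\operatorname{Hom}(\pi_1(D),V)^\Gamma$. This group is nonzero, so $D$ has genus $g\ge1$ and $\Gamma=\{\pm1\}$. The hyperelliptic involution acts as $-1$ both on $V$ and on
$$\pi_1(D)^{\rm ab}/\ell\cong\operatorname{Jac}(D)[\ell]\cong\mathbb F_\ell^{2g}.$$
So every homomorphism $\pi_1(D)\to V$ is invariant. Choose a surjective one. The image of $G$ under the resulting affine action contains all translations. ∎

Given a cocycle $\xi$, let $A_\xi/K$ be the twist of $A$ by $\xi$. It has the same $\overline K$-points as $A$, with the Galois action
$$\sigma*P=\sigma P+\xi_\sigma .$$

**Lemma 2.** *If $\xi$ is unramified, the relatively minimal smooth projective model $Y\to\mathbb P^1$ of $A_\xi$ is a K3 surface.*

*Proof.* Each point of $\mathbb P^1$ has an étale neighbourhood $U$ over whose function field a translation identifies $A_\xi$ with $A$. Relatively minimal models are unique and commute with étale base change, so this identification extends to $Y_U\cong X_U$. Thus $Y$ is obtained by regluing $X$ along fibrewise translations.

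Translations preserve the nowhere vanishing $2$-form of $X$ and act trivially on the line bundle $R^1\pi_*\mathcal O_X$, as one checks on the generic fibre. Hence $\omega_Y\cong\mathcal O_Y$ and
$$H^1(Y,\mathcal O_Y)\cong H^0(\mathbb P^1,R^1\pi_*\mathcal O_X)\cong H^1(X,\mathcal O_X)=0.\qquad∎$$

## 3. The degree count

A *multisection* is an integral curve that dominates $\mathbb P^1$.

**Proposition 3.** *If $r(\pi)<20$, then $\pi$ has infinitely many rational multisections.*

*Proof.* For a curve $C/K$, let $S(C)$ be the set of $P\in C(\overline K)$ whose residue field $K(P)$ is a rational function field over $k$. By Lüroth's theorem, a $K$-morphism $C\to C'$ maps $S(C)$ into $S(C')$. The $G$-orbits in $S(A)$ correspond to the rational multisections of $\pi$. Suppose that $S(A)$ is finite.

*Step 1: the points of $S(A)$ are torsion.* Choose a divisor $H$ on $A$ of degree $d>0$. Define $K$-morphisms $\psi\colon A\to E$ and $\varphi_n\colon A\to A$, for $n\in\mathbb Z$, by
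$$\psi(P)=[dP-H],\qquad \varphi_n(P)=P-n\psi(P).$$
If $P\in S(A)$, all the points $\varphi_n(P)$ lie in the finite set $S(A)$, so $\psi(P)$ is torsion. Replacing $H$ by a multiple, and changing $d$, $\psi$ and $\varphi_n$ accordingly, we may assume that
$$\psi(P)=0\quad\text{for all }P\in S(A).\tag{1}$$

*Step 2: the twist has a rational multisection of degree at most $\ell d$.* By Dirichlet's theorem, choose a large prime $\ell\equiv-1\pmod{12d}$. In particular $\ell>d$. Take $\xi$ as in Lemma 1 and $Y$ as in Lemma 2.

The class of $\ell H$ is invariant under translation by $E[\ell]$, so it is a Galois-invariant divisor class on $A_\xi$ over $K^s$. The obstruction to representing it by a divisor over $K$ lies in $\operatorname{Br}(K)$, which vanishes by Tsen's theorem. By Riemann–Roch, $A_\xi$ therefore has an effective divisor of degree $\ell d$.

Apply (A) to the closure of this divisor in the K3 surface $Y$. One of the resulting rational curves is a multisection of degree at most $\ell d$. So there is a point $Q\in S(A_\xi)$ with
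$$[K(Q):K]\le\ell d.\tag{2}$$

*Step 3: its degree is at least $\ell^2$.* Write $\ell+1=md$ and put $\varphi=\varphi_m$. For $u\in E(\overline K)$ we have $\psi(P+u)=\psi(P)+du$, and hence
$$\varphi(P+u)=\varphi(P)-\ell u,\qquad \psi(\varphi(P))=-\ell\,\psi(P).$$
The first identity gives $\varphi(\sigma*P)=\sigma\varphi(P)$, so $\varphi$ also defines a $K$-morphism $A_\xi\to A$. Thus $\varphi(Q)\in S(A)$. By (1) and the second identity, $\ell\,\psi(Q)=0$.

The point $x=m\psi(Q)$ therefore lies in $V$, and for $\sigma\in G$ we have
$$m\psi(\sigma*Q)=\sigma x+md\,\xi_\sigma=\sigma x+\xi_\sigma .$$
Since $\xi$ is transitive, the right side takes all $\ell^2$ values in $V$. So $Q$ has at least $\ell^2$ conjugates. With (2) this gives $\ell^2\le\ell d$, which contradicts $\ell>d$. ∎

This already proves the theorem unless $X$ has Picard rank $22$.

## 4. Changing the fibration

**Proposition 4.** *An elliptic K3 surface $X$ has either a quasi-elliptic fibration or an elliptic fibration $\pi$ with $r(\pi)<20$.*

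*Proof.* Suppose not. Then $N=\operatorname{NS}(X)$ has signature $(1,21)$, and every genus one fibration on $X$ is elliptic with $r=20$.

Consider any such fibration. Let it have $a$ multiplicative fibres and $b$ additive fibres, with $s$ of the latter of type $\mathrm{II}^*$. Omitting a component of multiplicity one from the fibre over $v$ leaves a basis of a root lattice $R_v$ of rank $r_v$. Kodaira's list shows:

- A multiplicative fibre has Euler number $r_v+1$, and $\lambda(R_v)\le1$.
- An additive fibre has Euler number $r_v+2$, and $\lambda(R_v)\le2$.
- The fibre has type $\mathrm{II}^*$ exactly when $R_v\cong E_8$, and then $\lambda(R_v)=0$.

By (C), $20+a+2b\le24$. Two fibres of type $\mathrm{II}^*$ would thus be the only singular fibres, giving $r=16$. Hence
$$s\le1.\tag{3}$$
Put $R=\bigoplus R_v$. Then $R^\perp$ has rank $2$, and $R\oplus R^\perp$ has finite index in $N$. The discriminant group of $N$ is a subquotient of that of $R\oplus R^\perp$, so
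$$\lambda(N)\le a+2(b-s)+2\le6-2s.\tag{4}$$

Next, suppose that $N=E_8^{\oplus n}\oplus N'$ with $n\in\{1,2\}$. We claim that some fibration has $s\ge n$. The lattice $N'$ is indefinite of rank at least $5$, so it contains a primitive isotropic vector $f$ by Meyer's theorem. By (C), after applying an isometry we may assume that $f$ is a fibre class.

By Riemann–Roch, each root of $E_8^{\oplus n}$ is effective up to sign. Being orthogonal to $f$, it is an integral combination of fibre components. So $E_8^{\oplus n}$ embeds in the span of the fibre components modulo $f$, which is the lattice $R$ of this fibration. Being unimodular, it splits off. Therefore $n$ of the irreducible summands $R_v$ are $E_8$, which proves the claim.

Now (4) gives $\lambda(N)\le6$, so $N=E_8\oplus N_1$ by (D). By the claim some fibration has $s\ge1$, and (4) improves to $\lambda(N_1)=\lambda(N)\le4$. Since $N_1$ has rank $14\ge9+4$, it too splits off $E_8$. The claim now gives a fibration with $s\ge2$, contradicting (3). ∎

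*Proof of the Theorem.* If $X$ has a quasi-elliptic fibration, its general fibres are cuspidal rational curves, and there are infinitely many of them. Otherwise Proposition 4 gives an elliptic fibration with $r(\pi)<20$, and Proposition 3 applies. ∎
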